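\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\D{{\mathbb D}}
\def\L{{\mathbb L}}

\begin{document}

\title[HYPERBOUNDEDNESS FOR BOLTZMANN MEASURES]{A SHORT PROOF OF CATTIAUX'S
CRITERION FOR PERTURBED DIFFUSION SEMIGROUPS.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the symmetric measure of a hyperbounded diffusion. Cattiaux showed
that a defective Log-Sobolev inequality for $\nu=e^{-2F}\mu$ can be read off from
the integrability of the single function $P_t^F(e^F)$. We obtain this criterion
from two applications of H\"older's inequality, and remove one hypothesis from its
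sufficient part. We also derive the associated integral condition without stopping
times.
\par\vspace{10pt}
\noindent{\sc R\'esum\'e}. Nous d\'eduisons de deux applications de
l'in\'egalit\'e de H\"older le crit\`ere de Cattiaux pour qu'une mesure de
Boltzmann v\'erifie une in\'egalit\'e de Sobolev logarithmique non tendue. La
condition int\'egrale associ\'ee est obtenue sans temps d'arr\^et.
\end{abstract}

\maketitle

\section{\bf Introduction and Framework.}\label{S1}

Kavian, Kerkyacharian and Roynette \cite{KKR} discovered that ultracontractivity
for a Boltzmann measure on $\mathbb R^N$ can be tested on one function. In
\cite[Theorem 2.10]{Cat05} Cattiaux proved such a criterion for hyperboundedness,
when the reference semigroup is itself merely hyperbounded. The purpose of this
note is to give a much shorter proof of his theorem. We begin with the setting of
\cite{Cat05}, whose statements are numbered here as in the arXiv version.
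\medskip

{\bf Framework.} Let $(\P_x)_{x\in E}$ be a diffusion on a Polish space $E$,
symmetric with respect to a nonnegative, possibly infinite, measure $\mu$. We write
$P_t$ for its semigroup, $A$ for its generator, $\D$ for an algebra of bounded
functions which is a core, and $\Gamma(f,f)=A(f^2)-2fAf$. The Dirichlet form is
$\mathcal E(f,f)=\int\Gamma(f,f)\,d\mu$.

Throughout, $F\in D(A)$ is real valued, $\nu=e^{-2F}\mu$, and Cattiaux's assumption
H(F) holds: $\nu$ is a probability measure, $F\in D(\mathcal E)$, and
$\Gamma(F,F)$, $\Gamma(f,f)$, $Af$ are $\nu$ integrable for all $f\in\D$. Put
$$V=\tfrac12\,\Gamma(F,F)-AF,\qquad
M_t=\exp\Big(-\int_0^tV(X_s)\,ds\Big),\qquad
Z_t=e^{F(X_0)-F(X_t)}M_t\,.$$
The perturbed semigroup is the Girsanov transform
\begin{equation}\label{def}
P_t^Ff(x)=\E^{\P_x}\big[Z_t\,f(X_t)\big]
=e^{F(x)}\,\E^{\P_x}\big[M_t\,(e^{-F}f)(X_t)\big]\,.
\end{equation}
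Assumption H(F) is there to make this construction work (see
\cite[Lemma 7.1]{Cat04}): $Z$ is a $\P_x$ martingale for almost all $x$, and
$P_t^F$ is the $\nu$ symmetric Markov semigroup of the closure of
$\mathcal E_F(f,f)=\int\Gamma(f,f)\,d\nu$, $f\in\D$. We make no other use of it.
\medskip

{\bf Content.} Section \ref{S2} contains the proof of the criterion. In section
\ref{S3} we bound $P_t^F(e^F)$ by an explicit integral, which replaces the ``Well
Method'' of \cite{KKR,Cat05}. In section \ref{S4} we include, for completeness, a
proof of the classical passage from hyperboundedness to a Log-Sobolev inequality,
and we record the resulting constants.
\bigskip

\begin{center}
{\bf Notation and classical results}
\end{center}

The norm of an operator from $\L^a$ to $\L^b$ is denoted by $\|\cdot\|_{a,b}$. It
refers to $\mu$ for $P_t$ and to $\nu$ for $P_t^F$. A semigroup is
\emph{hyperbounded} if its $\|\cdot\|_{2,m}$ norm is finite for some $m>2$ at some
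time. It is \emph{immediately hyperbounded} if this holds for all finite $m$ at all
positive times. The measure $\nu$ satisfies (DLSI) if, for some constants $a,b$,
$$\int f^2\log f^2\,d\nu\;\le\;a\,\mathcal E_F(f,f)+b
\qquad\text{whenever } f\in D(\mathcal E_F),\ \int f^2\,d\nu=1\,.$$
As in \cite{Cat05}, we use the two directions of Gross's theorem (see
\cite{Gro75}, \cite{Bak94} or \cite[Section 5.2]{BGL}). They hold for any symmetric
diffusion semigroup on a probability space.
\begin{enumerate}
\item[(G1)] If $\nu$ satisfies (DLSI) and $1<r,p<\infty$, then
$\|P_t^F\|_{r,p}<\infty$ for $t$ large enough.
\item[(G2)] If $P_t^F$ is hyperbounded, then $\nu$ satisfies (DLSI).
\end{enumerate}
Statement (G2) is reproved in Lemma \ref{gross}, so that our proof of sufficiency
quotes nothing outside the framework.

\section{\bf The criterion for general Boltzmann measures.}\label{S2}

When $P_t$ is ultracontractive, sufficiency is easy: $P_s$ sends $\L^2(\mu)$ into
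$\L^\infty$, and a bounded function is dominated by a multiple of $1$. This is the
argument of \cite[Theorem 2.8]{Cat05}, and also that of Kaleta, Kwa\'snicki and
L\H{o}rinczi \cite[Lemma 2.1]{KKL}, who call the condition $\L^p$-ground state
domination. It is not available for a hyperbounded $P_t$, and in that case the only
proof of the criterion we know of is the one in \cite{Cat05}. (Gross \cite{Gro24}
also perturbs hypercontractive semigroups, but under hypotheses on the potential
$V$.)

The following estimate covers both cases. It rests on the fact that multiplication
by $e^F$ is an isometry from $\L^2(\mu)$ onto $\L^2(\nu)$.

\begin{proposition}\label{key}
Let $\frac12\le\theta<1$ and $2<p<\infty$, and define $q>2$ by
$\frac1q=\frac\theta2+\frac{1-\theta}p$. If $M_t\le C(t)$, then
$$\|P_t^F\|_{2,q}\;\le\;\big(C(t)\,\|P_t\|_{2\theta,2}\big)^{\theta}\;
\|P_t^F(e^F)\|_{\L^p(\nu)}^{1-\theta}\,.$$
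\end{proposition}

\begin{proof}
It is enough to consider $f\ge0$ with $\int f^2d\nu=1$. Write $f=e^Fg^\theta$, so
that $\int g^{2\theta}d\mu=1$. H\"older's inequality in \eqref{def} gives
\begin{equation}\label{pointwise}
P_t^Ff\;\le\;\big(P_t^F(e^Fg)\big)^{\theta}\big(P_t^F(e^F)\big)^{1-\theta}
\;\le\;\big(C(t)\,e^FP_tg\big)^{\theta}\big(P_t^F(e^F)\big)^{1-\theta}\,.
\end{equation}
Now $\|e^FP_tg\|_{\L^2(\nu)}=\|P_tg\|_{\L^2(\mu)}\le\|P_t\|_{2\theta,2}$. Apply
$\|u^\theta v^{1-\theta}\|_{\L^q(\nu)}\le
\|u\|_{\L^2(\nu)}^\theta\|v\|_{\L^p(\nu)}^{1-\theta}$ to the right hand side of
\eqref{pointwise}.
\end{proof}

We can now prove Cattiaux's theorem. In \cite{Cat05} the hypothesis
$e^F\in\L^r(\nu)$ is used in both directions. Here it is needed in only one.

\begin{theorem}\label{main}
Suppose that $P_t$ is hyperbounded and that, for each $t$, $M_t$ is bounded by a
constant $C(t)$.
\begin{enumerate}
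\item[(1)] If $P_t^F(e^F)=e^F\,\E^{\P_x}[M_t]$ belongs to $\L^p(\nu)$ for some
$t>0$ and some $p>2$, then $P_t^F$ is hyperbounded and $\nu$ satisfies (DLSI).
\item[(2)] If $\nu$ satisfies (DLSI) and $e^F\in\L^r(\nu)$ for some $r>1$, then
for every $p\in(2,\infty)$ we have $P_t^F(e^F)\in\L^p(\nu)$ for all large $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may take $p$ finite, since $\nu$ is a probability measure. Choose $s>0$ and
$m>2$ with $\|P_s\|_{2,m}<\infty$, and let $2\theta$ be the exponent conjugate to
$m$. By symmetry, $\|P_s\|_{2\theta,2}=\|P_s\|_{2,m}$. As Markov semigroups are
contractions on every Lebesgue space, $\|P_s\|_{2\theta,2}$ and
$\|P_t^F(e^F)\|_{\L^p(\nu)}$ do not increase with time, so we may assume $s=t$.
Proposition \ref{key} shows that $P_t^F$ is hyperbounded, and (G2) gives (DLSI).

(2) Apply (G1) to the function $e^F$.
\end{proof}

An ultracontractive $P_t$ corresponds to $\theta=\frac12$, so
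\cite[Theorem 2.8]{Cat05} is contained in (1) as well.

\begin{remark}\label{compare}
The first inequality in \eqref{pointwise} is already in Cattiaux's proof, where it
is inserted in an entropy inequality for path measures. The factor containing $g$
is then estimated in a Lebesgue space of exponent larger than $2$, where
multiplication by $e^F$ is no longer an isometry. This makes it necessary to
introduce a compensating weight $e^{\delta F}$, to use H\"older's inequality three
more times, to assume $e^F\in\L^r(\nu)$, and to match six parameters. All this
disappears if that factor is estimated in $\L^2$, the whole gain of integrability
being taken from $P_t^F(e^F)$.
\end{remark}

\begin{remark}
Proposition \ref{key} is an interpolation statement. The operator
$g\mapsto P_t^F(e^Fg)$ maps $\L^{2\theta}(\mu)$ to $\L^2(\nu)$ and $\L^\infty(\mu)$
to $\L^p(\nu)$, hence $\L^2(\mu)$ to $\L^q(\nu)$. What we have written is the well
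known elementary proof of the Riesz--Thorin theorem for positive operators, in this
special case.
\end{remark}

\section{\bf The integral condition without the ``Well Method''.}\label{S3}

In this section we suppose, as in \cite[Section 3]{Cat05}, that
\begin{equation}\label{lower}
V\ge-c\quad\text{for some constant }c\ge0\,.
\end{equation}
Thus $M_t\le e^{ct}M_s$ for $0\le s\le t$, and in particular $M_t\le e^{ct}$.
Following \cite{KKR}, Cattiaux checks his criterion by stopping the martingale $Z$
at an exit time. We keep the martingale, but average it over time. The use of
Jensen's inequality in the time variable is a standard device for Feynman--Kac
functionals (see \cite{Sim79}).

\begin{theorem}\label{integral}
Under \eqref{lower}, for all $t>0$ and $2<p<\infty$,
$$\int\big(P_t^F(e^F)\big)^p\,d\nu\;\le\;e^{(p-2)ct}\int e^{(p-2)F-2tV}\,d\mu\,.$$
\end{theorem}

\begin{proof}
Let $\gamma=1-2/p$ and $h=e^{(p-2)F/2-tV}$. Under $\P_x$, for $s\le t$,
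$$Z_s^\gamma\,h(X_s)^{1-\gamma}
=e^{\gamma F(x)}M_s^\gamma\,e^{-(1-\gamma)tV(X_s)}
\;\ge\;e^{\gamma F(x)-\gamma ct}M_t^\gamma\,e^{-(1-\gamma)tV(X_s)}\,.$$
By Jensen's inequality, the average over $s\in[0,t]$ of the last factor is at least
$M_t^{1-\gamma}$. Also
$\E^{\P_x}[Z_s^\gamma h(X_s)^{1-\gamma}]\le(P_sh(x))^{1-\gamma}$, by H\"older's
inequality and $\E^{\P_x}[Z_s]=1$. Hence, for almost all $x$,
$$e^{\gamma F(x)}\,\E^{\P_x}[M_t]\;\le\;
e^{\gamma ct}\,\frac1t\int_0^t\big(P_sh(x)\big)^{2/p}\,ds\,.$$
Take $\L^p(\mu)$ norms. On the left we get $\|P_t^F(e^F)\|_{\L^p(\nu)}$. On the
right we get at most $e^{\gamma ct}\|h\|_{\L^2(\mu)}^{2/p}$, by Minkowski's
inequality and the contraction property of $P_s$.
\end{proof}

The first assertion of \cite[Theorem 3.7]{Cat05} is that $P_t^F(e^F)\in\L^p(\nu)$
when $e^F\in\L^r(\nu)$ for some $r>0$ and
$\int e^{(p-2)F-(rt/p)V}d\mu<\infty$. For $r\ge p$ this holds because $P_t^F$ is a
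contraction of $\L^p(\nu)$. For $r<p$ it follows from Theorem \ref{integral}, since
$e^{-2tV}\le e^{2ct}e^{-(rt/p)V}$. The other assertions are recovered next, with no
integrability assumption on $e^F$.

\begin{corollary}\label{cor}
Suppose \eqref{lower}, and let $I(\beta,\lambda)=\int e^{\beta F-\lambda V}d\mu$.
\begin{enumerate}
\item[(1)] If $P_t$ is hyperbounded and $I(\beta,\lambda)<\infty$ for some
$\beta,\lambda>0$, then $\nu$ satisfies (DLSI).
\item[(2)] If $P_t$ is immediately hyperbounded and $I(\beta,\lambda)<\infty$ for
all $\beta,\lambda>0$, then $P_t^F$ is immediately hyperbounded.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), use Theorem \ref{integral} with $p=2+\beta$ and $t=\lambda/2$, and then
Theorem \ref{main}.

For (2), fix $\theta\in(\frac12,1)$ and $p>2$. Theorem \ref{integral} and
Proposition \ref{key} give $\|P_t^F\|_{2,q}<\infty$ for all $t>0$, with $q>2$
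independent of $t$. For $\kappa\ge1$ we have $|P_t^Ff|^\kappa\le P_t^F(|f|^\kappa)$,
whence $\|P_t^F\|_{2\kappa,q\kappa}<\infty$. So $P_t^F=(P_{t/n}^F)^n$ is bounded
from $\L^2(\nu)$ to $\L^{2(q/2)^n}(\nu)$ for every $n$.
\end{proof}

\begin{remark}
The hypothesis on $P_t$ in (2) is not written out in \cite{Cat05}. It cannot be
omitted, as one sees by taking $F=0$ and the Ornstein--Uhlenbeck semigroup. A
different short proof of (1), at the level of Dirichlet forms, is given in
\cite[Section 4]{Cat05}.
\end{remark}

\section{\bf The Log-Sobolev inequality and its constants.}\label{S4}

Here is (G2) in quantitative form. Neither the result nor the method is new. The
differential inequality below goes back to Donsker and Varadhan \cite{DV75}, and it
plays the part of the entropy inequality (2.11) of \cite{Cat05}.

\begin{lemma}\label{gross}
Let $t>0$ and $2<q<\infty$, and suppose that $N=\|P_t^F\|_{2,q}$ is finite. Then
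for all $f\in D(\mathcal E_F)$ with $\int f^2d\nu=1$,
$$\Big(1-\frac2q\Big)\int f^2\log f^2\,d\nu\;\le\;t\,\mathcal E_F(f,f)+2\log N\,.$$
\end{lemma}

\begin{proof}
Replacing $f$ by $(|f|\vee\frac1n)\wedge n$ does not increase $\mathcal E_F$. After
normalizing, and by Fatou's lemma, we may therefore suppose that $f$ lies between
two positive constants. The functions $w_s=P_s^Ff$ obey the same bounds, and
$s\mapsto w_s$ is continuous in $\L^2(\nu)$ and of class $C^1$ for $s>0$.

Let $(Y_0,Y_\varepsilon)$ be the stationary perturbed process at times $0$ and
$\varepsilon$. This pair is exchangeable, so the arithmetic-geometric mean
inequality gives
$$\int f^2\,\frac{w_{s+\varepsilon}}{w_s}\,d\nu
=\frac12\,\E\Big[f^2(Y_0)\frac{w_s(Y_\varepsilon)}{w_s(Y_0)}
+f^2(Y_\varepsilon)\frac{w_s(Y_0)}{w_s(Y_\varepsilon)}\Big]
\;\ge\;\int f\,P^F_\varepsilon f\,d\nu\,.$$
Subtract $\int f^2d\nu$, divide by $\varepsilon$ and let $\varepsilon\to0$. We
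obtain $\frac{d}{ds}\int f^2\log w_s\,d\nu\ge-\frac12\mathcal E_F(f,f)$. Writing
$H=\int f^2\log f^2d\nu$ and integrating over $[0,t]$,
$$\frac H2\;\le\;\frac t2\,\mathcal E_F(f,f)+\int f^2\log w_t\,d\nu\,.$$
By Jensen's inequality for the probability measure $f^2\nu$,
$$q\int f^2\log w_t\,d\nu-H=\int f^2\log\frac{w_t^q}{f^2}\,d\nu
\;\le\;\log\int w_t^q\,d\nu\;\le\;q\log N\,.$$
The last two displays give the result.
\end{proof}

In Proposition \ref{key} we have $1-\frac2q=(1-\theta)(1-\frac2p)$. Consequently,
for $t$, $\theta$ and $p$ as in the proof of Theorem \ref{main}(1), the measure
$\nu$ satisfies (DLSI) with
$$a=\frac{p\,t}{(1-\theta)(p-2)}\,,\qquad
b=\frac{2p}{p-2}\Big(\frac{\theta}{1-\theta}\,
\log\big(C(t)\,\|P_t\|_{2\theta,2}\big)
+\log\|P_t^F(e^F)\|_{\L^p(\nu)}\Big)\,.$$

\end{document}
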